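\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[noend]{algorithm2e}
\DontPrintSemicolon
\RestyleAlgo{ruled}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Determining Who Won the Electoral College}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a two-tier election, the votes in each district decide a district outcome, and the district outcomes decide the national result. The votes are independent with known distributions, and each can be inspected at a known cost. The goal is to establish the national result with certainty at minimum expected cost. We give a deterministic polynomial-time constant-factor approximation algorithm for any fixed number of possible ballots and district outcomes. The factor is independent of the number of districts, their sizes and weights, and the costs. Districts may use arbitrary anonymous rules, including ranked ones, and the national rule may be any anonymous rule or a weighted majority. Earlier guarantees of this kind required the national rule to be a conjunction or disjunction and, for majority districts, required unit costs. We also show that the result does not extend further in either of two directions. The optimal cost is NP-hard to approximate within any constant for three tiers and two candidates, and for two tiers and an unbounded number of candidates.
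\end{abstract}

\section{Introduction}

Many elections are decided in two steps. The voters are divided into $m$ districts, each district picks a winner, and a national rule combines the $m$ results. The Electoral College of the United States and parliaments with single-member constituencies are examples. Suppose that voter $i$ casts ballot $v\in\{1,\dots,d\}$ with known probability $p_{i,v}$, independently of everyone else, and that looking at this ballot costs $c_i$. We ask how to inspect ballots adaptively so that the national result becomes certain at the least expected cost.

Hellerstein, Liu, and Schewior~\cite{HLS24} posed this question for a single district. They obtained a $4$-approximation for absolute majority and an $8$-approximation for relative majority, and they named weighted and ranked voting systems as directions for further study. The question belongs to stochastic function evaluation (surveyed in~\cite{Unl25}), where functions consisting of a single counting gate are well understood. There are optimal strategies for $k$-of-$n$ functions~\cite{BD81,SB84} and constant-factor approximations for linear threshold functions~\cite{DHK16} and symmetric Boolean functions~\cite{GGN22,PS22}.

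Much less is known when gates are composed. Read-once AND--OR formulas can be evaluated optimally at depth two~\cite{BU00,GHJM06}. For two candidates and majority districts, a result of Ghuge, Gupta, and Nagarajan~\cite{GGN22} on functions of $m$ halfspaces gives a factor of $O(m^2\log m)$. The closest earlier work is by Hellerstein, Plank, and Schewior~\cite{HPS26}. They give a randomized constant-factor approximation for basis testing in partition matroids, that is, for a \emph{conjunction} of $k$-of-$n$ functions on disjoint variables, with \emph{unit costs}. They also show that non-adaptive strategies, and strategies that finish one district before starting another, lose an unbounded factor. To our knowledge, no constant factor was known for a majority of majorities, even with unit costs.

We obtain a constant factor for two-tier elections with arbitrary costs and very general rules, and we show that this is impossible with one more tier.\footnote{A polynomial-time algorithm is one that computes each successive inspection in polynomial time. It need not write down its decision tree.}

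\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial-time $O(1)$-approximation algorithm for every fixed number $d$ of ballots and $r$ of district outcomes. Each district may use its own anonymous rule. Since a ballot may be a ranking of a fixed set of candidates, this covers instant runoff, Borda, and Condorcet methods as well as plurality. The national rule may be any anonymous rule, or absolute or relative majority with arbitrary district weights. For majority voting in both tiers among $d$ candidates, the factor is $O(d^4\log^2 d)$. For $d=r=2$, we get an absolute constant for every symmetric or linear threshold function of symmetric functions on disjoint variables. This includes partition matroids with arbitrary costs.

A national majority is harder to handle than a conjunction. To refute a conjunction, one successful district is enough, so an algorithm may give up a constant fraction of the success probability. A majority may need almost every district that an optimal strategy settles. Moreover, that strategy may probe many districts cheaply and invest only in the few that look promising. We must therefore match its success probabilities, and may lose a constant factor only in the cost.

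The first ingredient is an exchange lemma for a single district. We sort the voters into $O(d\log n)$ lists. Whichever vote an optimal strategy wants next, we inspect the first few remaining votes of its list. With constant probability, rejection sampling turns these into an exact stand-in for the wanted vote, in a way that preserves the total count of every ballot. Thus it suffices to inspect prefixes of the lists, and after rounding there are only polynomially many combinations of prefixes. For two ballots and unit costs, our lists are the two sequences of the InsideOut strategy of~\cite{HPS26}, which is analyzed there by an inductive charging argument. The coupling is what allows general costs and ballots.

The second ingredient combines the districts. For any budget $B$, at expected cost $O(B)$, we settle at least as much district weight as any strategy of cost $B$ does \emph{on the same votes}, with large constant probability. Ghuge et al.~\cite{GGN22} proved this when each district is a single variable, using the critical-scale idea of Jiang, Li, Liu, and Singla~\cite{JLLS20}. We follow their outline. In their setting, a competitor cannot afford many of the items bought by the algorithm. In ours, it might settle the same districts by a much cheaper route, and we use the exchange lemma to rule this out. A standard analysis of doubling budgets~\cite{INZ16,GGN22,HPS26} completes the proof.

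The guarantees of~\cite{HLS24} do not depend on the number of candidates. Theorem~\ref{thm:candidates} shows that this is special to one tier: for two-tier relative majority with unboundedly many candidates, approximating the optimal cost within any constant is NP-hard. Theorem~\ref{thm:three} shows the same for two candidates and three tiers of simple majority. In both reductions, a strategy has to detect nearly all of a family of rare events, and the cheap way to do so is to inspect a vertex cover of a hypergraph.

\subsection{Further Related Work}

A district can be viewed as a Markov decision process. Chawla, Christou, Harlev, and Scully~\cite{CCHS24} study selection among independent processes through local approximation. Our comparison of a strategy that pays discounted costs with one that pays full costs is in the same spirit. Here, however, each process has exponentially many states.

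District-based elections have also been studied in a sampling model~\cite{DKS22,DKS26}. There the votes are worst-case, errors are allowed, and the bounds depend on the margin of victory. We require certainty and compete with the best strategy for the given instance.

\subsection{Overview}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:two} presents and analyzes the algorithm, and Section~\ref{sec:hard} proves the two hardness results. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Write $[k]=\{1,\dots,k\}$. There are $n\ge2$ voters. The vote of voter $i$ is a random ballot $X_i\in[d]$, where $d\geq2$, with $\Pr[X_i=v]=p_{i,v}\geq 0$. The votes are independent. Inspecting $X_i$ costs $c_i\ge0$, and $c(S)=\sum_{i\in S}c_i$. All input numbers are rational.

A partial assignment $b\in([d]\cup\{*\})^n$ records the inspected votes. It is a \emph{certificate} for a function $f$ if $f$ is constant on all completions of $b$ in $[d]^n$. A \emph{strategy} inspects votes adaptively and may stop at any time. We write $c(\pi)$ for the expected cost of a strategy $\pi$. A strategy \emph{evaluates} $f$ if it always ends with a certificate. We fix an evaluating strategy of minimum expected cost and denote its random cost by $\OPT$.

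The voters are partitioned into $m$ districts, and district $k$ has a positive integer weight $w_k$. Let $W=\sum_kw_k$. The \emph{histogram} of a set of votes lists how often each ballot occurs in it. The outcome $y_k\in[r]$ of district $k$ is an arbitrary function of the histogram of its votes. The \emph{tally} $z\in\mathbb{R}^r$ is given by $z_j=\sum_{k:y_k=j}w_k$, and the result of the election is $f(X)=h(z)$. We assume that the district rules and the national rule $h$ can be evaluated in polynomial time. We call $h$ \emph{admissible} if
\begin{itemize}
\item[(i)] all weights are $1$, and $h$ is arbitrary; or
\item[(ii)] $h$ is defined on the simplex $\{z\geq0:\sum_jz_j=W\}$, and the preimage of each value is convex.
\end{itemize}
Weighted absolute majority, including the result that nobody wins, satisfies (ii). So does weighted relative majority, for which we break ties by a fixed order of the candidates.

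Let $O_k(b)\subseteq[r]$ be the set of outcomes of district $k$ over all completions of $b$. For $A\subseteq[r]$, we say that $b$ \emph{secures} district $k$ for $A$ if $O_k(b)\subseteq A$. Let $W_A(b)$ be the total weight of the districts secured for $A$. Whether a district is secured depends only on the histogram of its inspected votes, and it remains secured if this histogram is replaced by a coordinatewise larger one.

A family $\cA$ of subsets of $[r]$ is \emph{sufficient} if, whenever $b$ is a certificate and $W_A(b')\geq W_A(b)$ for all $A\in\cA$, also $b'$ is a certificate.

\begin{lemma}\label{lem:cert}
For every admissible rule, the family of all subsets of $[r]$ is sufficient, and for fixed $d$ and $r$ certificates can be recognized in polynomial time. For weighted absolute or relative majority, the singletons and their complements form a sufficient family.
\end{lemma}

\begin{proof}
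Let $b$ be a certificate, suppose $W_A(b')\geq W_A(b)$ for all $A$, and let $z$ be the tally of a completion of $b'$. Then $\sum_{j\in A}z_j\geq W_A(b')\geq W_A(b)$ for all $A$. This is Hall's condition for the transportation problem in which district $k$ supplies $w_k$, outcome $j$ demands $z_j$, and $k$ may ship to $O_k(b)$. Hence the problem is feasible. In case (i), an integral solution gives a completion of $b$ with tally $z$. In case (ii), choose the outcome of each district at random, in proportion to its shipments. This expresses $z$ as a convex combination of tallies of completions of $b$. In both cases $h(z)$ is the value certified by $b$, so $b'$ is a certificate.

The sets $O_k(b)$ can be found by enumerating histograms. In case (i), dynamic programming then lists the at most $(m+1)^r$ possible tallies. In case (ii), it is enough to evaluate $h$ at the vertices of their convex hull. Each vertex maximizes a linear function with distinct coefficients. It therefore arises from one of the $r!$ rankings of the outcomes by giving every district its highest-ranked possible outcome.

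Finally, over the completions of $b$, the minimum of $z_j$ is $W_{\{j\}}(b)$ and its maximum is $W-W_{[r]\setminus\{j\}}(b)$. For $\ell\neq j$, the minimum of $z_j-z_\ell$ is $W_{\{j\}}(b)+W_{[r]\setminus\{\ell\}}(b)-W$. The last claim follows.
\end{proof}

\section{Two Tiers}\label{sec:two}

Fix a sufficient family $\cA$ of size $K\geq2$. We use the constants
\[
M=\lceil d\ln(2d)\rceil,\qquad \alpha=24dM,\qquad \delta=\frac1{12K},\qquad \mu=\lceil 6+4\ln(1/\delta)\rceil,\qquad \eps=\frac{\delta}{\mu}.
\]

The algorithm works in phases with a budget $B$ that doubles. A phase first inspects all votes of cost at most $B/n$. Let $b$ be the resulting partial assignment. We call a voter \emph{available} if their vote is uninspected in $b$ and costs at most $B$. Each $A\in\cA$ is now treated separately, starting from $b$.

For each \emph{scale} $\tau\in\{1,2,4,\dots,2^{\lceil\log_2W\rceil}\}$, we offer a reward of $u_{k,\tau}B/\delta$ for securing district $k$ for $A$, where $u_{k,\tau}=\min\{w_k/\tau,1\}$. Lemma~\ref{lem:district} below computes a strategy $\sigma_{k,\tau}$ that pursues this reward. The \emph{load} of this strategy is its normalized cost
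\[
\mu_{k,\tau}=\frac{\delta\, c(\sigma_{k,\tau})}{\alpha B}.
\]
Following~\cite{GGN22}, we call $\tau$ \emph{poor} if $\sum_k\mu_{k,\tau}<\mu$. We run all strategies of the smallest poor scale $\tau$, so that a competitor is unlikely to secure weight $\tau$ that we miss. We also run some strategies of scale $\tau/2$, so that we are likely to secure weight $\tau$ that the competitor misses. Algorithm~\ref{alg:main} gives the details. Every strategy is run as if from $b$, and a vote that has been inspected in the meantime is simply looked up.

\begin{algorithm}[t]
\caption{An $O(1)$-approximation algorithm for two-tier elections}\label{alg:main}
inspect all votes of cost $0$, and rescale so that the smallest positive cost is $1$\;
$B\gets1$\;
\While{\textup{the inspected votes are not a certificate}}{
  inspect all remaining votes of cost at most $B/n$\;
  $b\gets$ the current partial assignment\;
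  \For{$A\in\cA$}{
    compute $\sigma_{k,\tau}$ for all districts $k$ and scales $\tau$, with respect to $b$ and $A$\;
    $\tau\gets$ the smallest poor scale\;
    run $\sigma_{k,\tau}$ for all districts $k$\;
    \If{$\tau>1$}{
      $I\gets$ an inclusion-minimal set of districts with $\sum_{k\in I}\mu_{k,\tau/2}\geq\mu$\;
      run $\sigma_{k,\tau/2}$ for all $k\in I$\;
    }
  }
  $B\gets2B$\;
}
\Return the certified result
\end{algorithm}

In the next two subsections, $B$, $b$, and $A$ are fixed. Probabilities are conditional on $b$, and strategies start from $b$ and inspect only available voters.

\subsection{A Single District}

Fix a district and a reward $R>0$. The \emph{favorite} of voter $i$ is a ballot $a$ maximizing $p_{i,a}$, so $p_{i,a}\geq1/d$. We group the available voters of the district by their favorite and by the interval $(\gamma/2,\gamma]$, with $\gamma\in\{B,B/2,B/4,\dots\}$, that contains their cost. There are $J\leq d\lceil\log_2n\rceil$ nonempty groups.

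Each group is arranged in a list. For a group with favorite $a$, we cycle through the ballots $u\neq a$. On the turn of $u$, we append a not yet listed voter $i$ of the group with the largest ratio $p_{i,u}/p_{i,a}$, and we give $i$ the \emph{label} $u$. If $j$ comes later in the list, then
\begin{equation}\label{eq:list}
p_{i,u}\ \geq\ p_{i,a}\,\frac{p_{j,u}}{p_{j,a}}\ \geq\ \frac{p_{j,u}}{d}.
\end{equation}
A \emph{prefix set} is a union of possibly empty prefixes of the $J$ lists.

A state is a pair $(P,t)$, where $P$ is the set of available voters inspected so far and $t$ is the histogram of their votes. Let $t_T$ be the random histogram of the votes of a set $T$. Define
\[
V(P,t)=\max_\pi\big(R\cdot\Pr[\pi\text{ ends with the district secured}]-c(\pi)\big),
\]
where $\pi$ ranges over the strategies that continue from $(P,t)$. Randomization does not increase this maximum.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
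Let $P$ be a prefix set, and suppose that a strategy $\pi$ attaining $V(P,t)$ begins by inspecting voter $j$. Let $T$ consist of the first $(d-1)M$ voters outside $P$ in the list of $j$, or of all of them if fewer remain. Then
\[
\E\big[V(P\cup T,\,t+t_T)\big]\ \geq\ V(P,t)+\frac{2c(T)}{\alpha}.
\]
\end{lemma}

\begin{proof}
Let the list have favorite $a$ and costs in $(\gamma/2,\gamma]$. Then $2c(T)/\alpha\leq\gamma/12$. It thus suffices to give a randomized strategy that is shown the votes of $T$ for free, secures the district at least as often as $\pi$, and in expectation pays at least $\gamma/12$ less. If $j\in T$, following $\pi$ saves $c_j>\gamma/2$. So assume $j\notin T$. Then $T$ contains $M$ voters of each label, and they all precede $j$.

\emph{Building a stand-in for $j$.} Independently for each $i\in T$, with label $u$, we look at $X_i$ and \emph{mark} $i$ at random so that
\[
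\Pr[i\text{ marked},\,X_i=a]=\frac{1}{d(1+p_{j,u})},\qquad
\Pr[i\text{ marked},\,X_i=u]=\frac{p_{j,u}}{d(1+p_{j,u})},
\]
and so that $i$ is never marked if $X_i\notin\{a,u\}$. This is possible by $p_{i,a}\geq1/d$ and~\eqref{eq:list}. Each voter is marked with probability $1/d$. Hence every label has a marked voter with probability at least $1-d\,e^{-M/d}\geq1/2$. In that case, the first marked voters of the $d-1$ labels form the \emph{team}. Conditional on the marks, all votes are still independent, and the team member with label $u$ votes $a$ or $u$ with odds $1:p_{j,u}$.

Let $\phi(a)$ be the pattern in which the whole team votes $a$. For $u\neq a$, let $\phi(u)$ be the pattern in which the member with label $u$ votes $u$ and all other members vote $a$. For every $v\in[d]$, the pattern $\phi(v)$ consists of one vote for $v$ and $d-2$ further votes for $a$. Conditional on the marks, $\phi(a)$ has probability
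\[
\rho=\prod_{u\neq a}\frac1{1+p_{j,u}}\ \geq\ \frac1e,
\]
and $\phi(u)$ has probability $\rho\,p_{j,u}$. If the team shows $\phi(u)$ with $u\neq a$, we \emph{accept}. If it shows $\phi(a)$, we accept with probability $p_{j,a}$. In all other cases, including when there is no team, we do not accept. We accept with probability at least $1/(2e)>1/6$. Conditional on the marks and on acceptance, the team shows $\phi(Y)$, where $Y$ has the same distribution as $X_j$ and is independent of all votes outside the team.

Define $X'$ as follows. If we do not accept, $X'=X$. If we accept, $X'$ arises from $X$ by giving voter $j$ the ballot $Y$ and giving the team the pattern $\phi(X_j)$. This swaps two variables that are conditionally independent and identically distributed, so $X'$ has the same distribution as $X$.

\emph{The simulation.} We run $\pi$ on $X'$. Without acceptance, we simply follow $\pi$ and pay no more than it does. With acceptance, we answer the first query of $\pi$ by $Y$, at no cost. If $\pi$ later asks for a team member, we inspect $X_j$, which determines the votes of the entire team in $X'$. All other queries are answered by the true votes.

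With acceptance we save more than $\gamma/2$. Indeed, if $\pi$ never asks for a team member, we save $c_j$. Otherwise we pay $c_j$, as $\pi$ did, and save the cost of that team member. The expected saving is therefore at least $\gamma/12$.

It remains to compare histograms in the case of acceptance. Among $j$ and the team, we always know one vote for $Y$ and $d-2$ further votes for $a$. If $\pi$ never asks for a team member, it knows only one vote for $Y$ among these voters. Otherwise it knows at most $Y$, $X_j$, and $d-2$ further votes for $a$, and we know all of these. Our histogram is thus at least that of $\pi$, and we secure the district whenever $\pi$ does so on $X'$.
\end{proof}

We now turn this into an algorithm. For strategies $\sigma$ and $\pi$ run on the same votes, let $\Pr[\sigma\setminus\pi]$ be the probability that $\sigma$ secures the district and $\pi$ does not.

\begin{lemma}\label{lem:district}
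In time $n^{O(d\log K)}$ times a polynomial in the input size, we can compute a deterministic strategy $\sigma$ for the district, together with $c(\sigma)$, such that every strategy $\pi$ for the district satisfies
\begin{align}
R\cdot\Pr[\pi\setminus\sigma]&\ \leq\ c(\pi)+\eps\,c(\sigma)/\alpha,\label{eq:miss}\\
R\cdot\Pr[\sigma\setminus\pi]&\ \geq\ c(\sigma)/\alpha-c(\pi).\label{eq:gain}
\end{align}
\end{lemma}

\begin{proof}
We first round the prefix sets. For a nonempty prefix set $Q$, let $\eta(Q)$ be the largest integer power of $2$ that is at most $\eps c(Q)/J$. In each list, round the cost of the part of $Q$ in that list up to a multiple of $\eta(Q)$, and take the longest prefix of at most this cost. Let $\overline Q$ be the union of these prefixes, and let $\overline\emptyset=\emptyset$. Then $Q\subseteq\overline Q$ and $c(\overline Q)\leq(1+\eps)c(Q)$. Moreover, $Q\subseteq Q'$ implies $\overline Q\subseteq\overline{Q'}$, because $\eta(Q')$ is a multiple of $\eta(Q)$.

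Let $\cF$ be the family of all sets $\overline Q$. A nonempty $\overline Q$ is determined by $\eta(Q)$ and by $J$ nonnegative integers whose sum is at most $2J/\eps+J$. Since $B/n<c(Q)\leq nB$, there are $O(\log n)$ possible values of $\eta(Q)$. The number of such descriptions is at most
\[
O(\log n)\cdot\binom{\lfloor 2J/\eps\rfloor+2J}{J}\ \leq\ O(\log n)\cdot(11/\eps)^J\ =\ n^{O(d\log K)}.
\]
We enlarge $\cF$ to contain the prefix set given by each description, so that it is easy to enumerate.

Consider the decision process on the states $(P,t)$ with $P\in\cF$ in which one may either stop, receiving $R$ if the district is secured, or choose $P'\in\cF$ with $P'\supsetneq P$ and inspect $P'\setminus P$ at the discounted cost $c(P'\setminus P)/\alpha$. It has at most $|\cF|(n+1)^d$ states, and its transition probabilities are obtained by convolution. Dynamic programming gives its value function $U$, an optimal policy $\sigma$, and the undiscounted cost $c(\sigma)$. We claim that every state satisfies
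\begin{equation}\label{eq:UV}
U(P,t)\ \geq\ V(P,t)-\eps\,c(P)/\alpha.
\end{equation}

Apply Lemma~\ref{lem:exchange} repeatedly, until stopping attains $V$. By induction on the number of uninspected voters, this gives a strategy that passes through prefix sets $P=Q_0\subset Q_1\subset\dots\subset Q_s$, with $s$ random, and satisfies
\[
R\cdot\Pr[\text{the district is secured}]-\frac2\alpha\,\E[c(Q_s\setminus P)]\ \geq\ V(P,t).
\]
A history-dependent policy in the decision process can imitate this strategy by passing through $\overline{Q_1}\subseteq\dots\subseteq\overline{Q_s}$. It secures the district at least as often, and its undiscounted cost is at most
\[
(1+\eps)c(Q_s)-c(P)\ \leq\ 2c(Q_s\setminus P)+\eps c(P).
\]
Dependence on the history does not increase the value of the process, so~\eqref{eq:UV} follows.

At the initial state, \eqref{eq:UV} gives $R\Pr[\sigma\text{ secures}]-c(\sigma)/\alpha\geq R\Pr[\pi\text{ secures}]-c(\pi)$, which implies~\eqref{eq:gain}. For~\eqref{eq:miss}, condition on a complete run of $\sigma$ that ends in an unsecured state $(P,t)$. There $U(P,t)=0$, so $V(P,t)\leq\eps c(P)/\alpha$. One way to continue from this state is to run $\pi$ from its beginning, looking up known votes. Hence
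\[
R\cdot\Pr[\pi\text{ secures}\mid\text{run}]\ \leq\ \E[\text{cost of }\pi\mid\text{run}]+\eps c(P)/\alpha.
\]
Multiplying by the probability of the run and summing over all such runs gives~\eqref{eq:miss}.
\end{proof}

\subsection{Combining the Districts}

Taking $\pi$ to be the empty strategy in~\eqref{eq:gain} shows that $\mu_{k,\tau}\leq u_{k,\tau}\leq1$. In particular, the loads of the largest scale sum to at most $1$, so a poor scale exists. Also, the set $I$ has total load at most $\mu+1$. The strategies run for $A$ therefore have expected total cost at most
\begin{equation}\label{eq:phasecost}
(2\mu+1)\,\alpha B/\delta.
\end{equation}

\begin{lemma}\label{lem:dominate}
Let $\pi$ be any strategy, on all districts, that never spends more than $B$, and let $b_\pi$ be its final partial assignment. Let $b_A$ consist of $b$ and the votes seen by the strategies run for $A$. Then
\[
\Pr[W_A(b_A)<W_A(b_\pi)]\ \leq\ 3\delta.
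\]
\end{lemma}

\begin{proof}
Let $\tau$ be the smallest poor scale. Let $D^-$ be the weight of the districts secured by $b_\pi$ but not by $b_A$, and let $D^+$ be the weight of those secured by $b_A$ but not by $b_\pi$. We must bound $\Pr[D^+<D^-]$. Let $C_k$ be the random amount that $\pi$ spends in district $k$, so that $\sum_kC_k\leq B$.

We first show that $\Pr[D^-\geq\tau]\leq2\delta$. Once the votes outside district $k$ are fixed, $\pi$ becomes a strategy for district $k$. We apply~\eqref{eq:miss} with $R=u_{k,\tau}B/\delta$, average over the outside votes, and sum over $k$:
\[
\sum_ku_{k,\tau}\Pr[\pi\text{ secures $k$ and }\sigma_{k,\tau}\text{ does not}]\ \leq\ \frac\delta B\sum_k\E[C_k]+\eps\sum_k\mu_{k,\tau}\ \leq\ 2\delta.
\]
If $D^-\geq\tau$, then the values $u_{k,\tau}$ of the districts counted in $D^-$ sum to at least $1$. Markov's inequality gives the claim. If $\tau=1$, we are done, since $D^-$ is an integer.

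Now let $\tau>1$. It suffices to show that $\Pr[D^+\leq\tau]\leq\delta$. For $k\in I$, define
\[
Z_k=u_{k,\tau/2}\cdot\mathbf 1[\sigma_{k,\tau/2}\text{ secures $k$ and $\pi$ does not}]+\delta C_k/B\ \in[0,2].
\]
This is a function of the votes of district $k$ and of the set that $\pi$ inspects there. Suppose for a moment that $\pi$ is confined to district $k$. Then~\eqref{eq:gain} gives $\E[Z_k]\geq\mu_{k,\tau/2}$. Since $e^{-x/2}\leq1-x/4$ on $[0,2]$, we obtain
\begin{equation}\label{eq:mgf}
\E[e^{-Z_k/2}]\ \leq\ e^{-\mu_{k,\tau/2}/4}.
\end{equation}

To handle a general $\pi$, consider any moment of its execution. Let $\Phi_k$ be the largest conditional expectation of $e^{-Z_k/2}$ attainable by continuing within district $k$ alone, subject to $C_k\leq B$. This depends only on what $\pi$ has seen in district $k$. An inspection in district $k$ does not increase $\Phi_k$ in expectation, and it leaves the other factors of $\prod_{k\in I}\Phi_k$ unchanged. The product is therefore a supermartingale. Initially, \eqref{eq:mgf} bounds it by $e^{-\mu/4}$. When $\pi$ stops, the districts are conditionally independent and stopping is one of the continuations, so the product is at least the conditional expectation of $\prod_{k\in I}e^{-Z_k/2}$. By Markov's inequality,
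\[
\Pr\Big[\sum_{k\in I}Z_k\leq3\Big]\ \leq\ e^{3/2-\mu/4}\ \leq\ \delta.
\]
On the other hand, $\sum_{k\in I}Z_k\leq2D^+/\tau+\delta$, which is at most $3$ whenever $D^+\leq\tau$.
\end{proof}

\subsection{The Approximation Guarantee}

\begin{theorem}\label{thm:main}
Consider two-tier elections with arbitrary anonymous district rules and an admissible national rule. For fixed $d$ and $r$, Algorithm~\ref{alg:main} is a deterministic polynomial-time algorithm with approximation factor
\[
O(d^2\log d\cdot K^2\log K).
\]
One can always take $K=2^r$, and one can take $K\leq2r$ for weighted absolute or relative majority.
\end{theorem}

\begin{proof}
The bounds on $K$ come from Lemma~\ref{lem:cert}. Every vote has been inspected once $B\geq n\max_ic_i$, so there are polynomially many phases. Each takes polynomial time by Lemmas~\ref{lem:cert} and~\ref{lem:district}.

Let $q_\ell$ be the probability that the phase with $B=2^\ell$ is started. Condition on the history up to the moment when $b$ is set in this phase. The uninspected votes still have their original product distribution. Let $\pi$ simulate the optimal strategy from its beginning, looking up the votes in $b$, and abort just before the cost of the simulated strategy would exceed $B$. Then $\pi$ inspects only available voters, and $b_\pi$ is a certificate if $\OPT\leq B$. By Lemma~\ref{lem:dominate}, except with probability $3\delta K=1/4$, the phase ends with $W_A$ at least $W_A(b_\pi)$ for every $A\in\cA$. Since $\cA$ is sufficient, averaging over the histories gives
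\[
q_{\ell+1}\ \leq\ q_\ell/4+\Pr[\OPT>2^\ell].
\]
Also $q_0\leq\E[\OPT]$, because $\OPT\geq1$ whenever the free votes are not a certificate. The finite sum $S=\sum_{\ell\geq0}2^\ell q_\ell$ therefore satisfies
\[
S\ \leq\ q_0+\frac S2+\sum_{\ell\geq0}2^{\ell+1}\Pr[\OPT>2^\ell]\ \leq\ \frac S2+5\,\E[\OPT].
\]
Thus $S\leq10\,\E[\OPT]$. By~\eqref{eq:phasecost}, a phase that is started has expected cost at most $\big(1+K(2\mu+1)\alpha/\delta\big)B$. This is $O(d^2\log d\cdot K^2\log K)\cdot B$, and the theorem follows.
\end{proof}

\begin{corollary}
There is a deterministic polynomial-time $O(1)$-approximation algorithm, for arbitrary costs and product distributions, for evaluating $h(g_1,\dots,g_m)$, where the $g_k$ are symmetric Boolean functions on disjoint variables and $h$ is a symmetric or linear threshold function. In particular, this holds for basis testing in partition matroids.
\end{corollary}

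\begin{proof}
Take $d=r=2$. In a threshold function, inputs of weight $0$ can be dropped, and a negative weight is made positive by negating the corresponding $g_k$.
\end{proof}

\section{More Candidates or More Tiers}\label{sec:hard}

We now prove the two hardness results. The constants of Section~\ref{sec:two} play no role here, and we reuse their names.

Dinur, Guruswami, Khot, and Regev~\cite{DGKR05} proved that, for all $s\geq3$ and $\eps'>0$, it is NP-hard to decide whether an $s$-uniform hypergraph on $N$ vertices has a vertex cover of size at most $(1+\eps')N/(s-1)$ or only covers of size at least $(1-\eps')N$. This remains true when the degrees are bounded by a constant $\Delta=\Delta(s,\eps')$; see~\cite[Section~2]{GL15}. Take $\eps'=1/4$. In the second case, any set of at most $N/2$ vertices misses at least $N/4$ edges, since adding one vertex per missed edge yields a cover. With $\eps=1/(4\Delta)$, it is therefore NP-hard to distinguish the following two cases for an $s$-uniform hypergraph $([N],E)$:
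\begin{itemize}
\item \textsc{Yes}: there is a vertex cover of size at most $2N/s$.
\item \textsc{No}: every set of at most $N/2$ vertices is disjoint from at least $\eps|E|$ edges.
\end{itemize}
We treat $s$ and $\eps$ as constants.

A \emph{dummy} is a voter of cost $0$ whose vote is deterministic. We may assume that dummies are inspected first, and we regard their votes as fixed. Probabilities $0$ and $1$ are only a convenience. Certificates do not depend on the distribution, and total costs will be polynomially bounded, so an exponentially small perturbation makes all probabilities positive without affecting the gaps.

Both reductions build a \emph{gadget}, which consists of a set of voters, an event called \emph{success} that is determined by their votes, and a number $q$. A strategy \emph{certifies} the gadget if it ends with a certificate of success. We require three properties.
\begin{itemize}
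\item[(G1)] Success has probability at least $q$. Both $1/q$ and the total cost $C$ of the voters are polynomially bounded in $N$.
\item[(G2)] In the \textsc{Yes} case, some strategy of expected cost at most $4N/s$ certifies with probability at least $q$.
\item[(G3)] In the \textsc{No} case, every randomized strategy of expected cost less than $N/8$ certifies with probability less than $(1-\eps/8)q$.
\end{itemize}

\begin{lemma}\label{lem:copies}
For such a gadget, one can compute polynomially bounded integers $m\geq m'$ with the following property. Suppose that $f$ is a function of $m$ independent copies of the gadget, and that $f=1$ exactly when at least $m'$ copies succeed. Then $\E[\OPT]\leq5mN/s$ in the \textsc{Yes} case, and $\E[\OPT]\geq mN/8$ in the \textsc{No} case.
\end{lemma}

\begin{proof}
Let $\xi=\min\{\eps/16,\,N/(sC)\}$ and $m'=\lceil(1-\eps/16)qm\rceil$. By Chebyshev's inequality, we can choose a polynomially bounded $m$ such that $m$ independent trials, each with probability at least $q$, give fewer than $m'$ hits with probability at most $\xi$. Since the copies are disjoint, a partial assignment certifies $f=1$ if and only if it certifies at least $m'$ copies.

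In the \textsc{Yes} case, run the strategy of (G2) on every copy, and inspect everything if this does not certify $m'$ copies. The expected cost is at most $m(4N/s+\xi C)\leq5mN/s$.

In the \textsc{No} case, $f=1$ with probability at least $1-\xi$ by (G1). So the optimal strategy certifies at least $(1-\xi)m'\geq(1-\eps/8)qm$ copies in expectation. Given a single gadget, place it at a uniformly random position, sample the other copies, and run the optimal strategy. This certifies the gadget with probability at least $(1-\eps/8)q$ at expected cost $\E[\OPT]/m$. Now apply (G3).
\end{proof}

The gap is $s/40$, which can be made as large as we like. Since the total cost is polynomially bounded, the expected cost of a polynomial-time strategy can be estimated by sampling. Thus each of the next two theorems also excludes a polynomial-time strategy with a constant approximation factor, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

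\subsection{Many Candidates}

\begin{theorem}\label{thm:candidates}
Consider two-tier elections with unweighted relative majority in both tiers, where the number of candidates is part of the input. It is NP-hard to approximate $\E[\OPT]$ within any constant factor.
\end{theorem}

\begin{proof}
The candidates are a challenger, an incumbent, an outsider, and one candidate for each edge. The challenger is first in the tie-breaking order and the incumbent is last. The gadget is a district in which dummies give $N+1$ votes to the incumbent and $N+1-s$ votes to each edge. In addition, every vertex is a voter of cost $1$, who votes for each incident edge with probability $p$ and for the outsider otherwise. We choose $p$ such that $\rho:=s|E|p$ equals $\min\{\eps/8,1/s\}$. The probability that any vertex votes for an edge is at most $\rho$.

Success means that the incumbent does not win the district. Among assignments of positive probability, this happens exactly when some edge receives the votes of all its $s$ vertices. So success has probability at most $|E|p^s$. Let $q=(1-\eps/8)|E|p^s$. For each edge $e$, consider the event that its vertices vote for $e$ and all other vertices vote for the outsider. These events are disjoint and each has probability at least $(1-\rho)p^s$, which gives (G1). For (G2), inspect a minimum vertex cover, and inspect all vertices if one of its members voted for an edge. This certifies in all of these events and costs at most $2N/s+\rho N\leq3N/s$.

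For (G3), call a deterministic strategy \emph{frugal} if the set $S$ of vertices that it inspects when all vertices vote for the outsider has size at most $N/2$. Any other strategy has expected cost at least $(1-\rho)N/2\geq N/4$. A randomized strategy of cost less than $N/8$ is therefore frugal with probability more than $1/2$. A frugal strategy certifies only if some vertex of $S$ votes for an edge. For the at least $\eps|E|$ edges $e$ disjoint from $S$, this is independent of the votes in $e$. So a frugal strategy certifies with probability at most $(1-\eps+\rho)|E|p^s$. The randomized strategy then certifies with probability at most $(1-7\eps/16)|E|p^s<(1-\eps/8)q$.

Take $m$ copies as in Lemma~\ref{lem:copies}. Using single dummies, add $m$ districts won by the incumbent and $2m-m'$ districts won by the challenger. Under no assignment can the challenger win a copy, and every candidate other than these two wins at most $m\leq 2m-m'$ districts. Hence the challenger wins the election exactly when at least $m'$ copies succeed, and Lemma~\ref{lem:copies} applies.
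\end{proof}

\subsection{Three Tiers}

In a three-tier election, voters form districts, districts form states, and states form the nation. There are two ballots, \emph{yes} and \emph{no}, and every unit follows the simple majority of its members. By padding with dummies, and with districts and states made of dummies, we can give each unit any threshold we like.

Edges can no longer be represented by candidates. Instead, we create a district for each element of $\Omega=[N]\cup E$, and we arrange that $s+1$ districts are cheap to certify together only if they correspond to an edge and its vertices. Let $N'=|\Omega|=O(N)$. Call a set $F\subseteq\Omega$ of size $s+1$ \emph{good} if $F=e\cup\{e\}$ for an edge $e$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:signs}
In polynomial time, one can compute $L=O(\log N)$ and vectors $a_x\in\{-s,\dots,s\}^L$ for $x\in\Omega$ such that $a_F:=\sum_{x\in F}a_x$ is zero for every good $F$ and has at least $L/8$ positive coordinates for every bad $F$.
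\end{lemma}

\begin{proof}
Choose $a_v\in\{-1,1\}^L$ uniformly and independently for the vertices $v$, and set $a_e=-\sum_{v\in e}a_v$. Then $a_F=\sum_vn_va_v$, where $n_v=\mathbf 1[v\in F]-|\{e\in F\cap E:v\in e\}|$. For good $F$, all $n_v$ vanish. Conversely, if they all vanish, then $F$ contains $s$ times as many vertices as edges, so it consists of one edge and that edge's vertices.

For bad $F$, each coordinate of $a_F$ is therefore symmetric about $0$ and equals $0$ with probability at most $1/2$. So the coordinates are independently positive with probability at least $1/4$. By a Chernoff bound, fewer than $L/8$ are positive with probability at most $e^{-L/32}$. For $L>32(s+1)\ln N'$, the expected number of bad sets that fail is less than $1$. Each $a_F$ involves at most $s(s+1)$ of the vectors $a_v$, so the method of conditional expectations finds suitable signs in polynomial time.
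\end{proof}

\begin{theorem}\label{thm:three}
Consider three-tier elections with two candidates and unweighted simple majority in every tier. It is NP-hard to approximate $\E[\OPT]$ within any constant factor.
\end{theorem}

\begin{proof}
The gadget is a state with one district for each $x\in\Omega$. A district says yes if all its non-dummy voters do, and the state succeeds if at least $s+1$ of these districts say yes. The nation consists of $m$ such states and has threshold $m'$. By Lemma~\ref{lem:copies}, it suffices to specify the districts and verify (G1)--(G3).

\emph{The districts.} Let $G=\lceil16s(s+1)/\eps\rceil$ and $\Gamma=2G^{2s}$. Extend the vectors of Lemma~\ref{lem:signs} by $a_{x,0}=a_{x,L+1}=0$. District $x$ has a \emph{key} voter, who says yes with probability $p$ and costs $1$ if $x$ is a vertex and $N$ if $x$ is an edge. It also has a \emph{ladder} with one voter on each level $t=0,\dots,L$. The voter on level $t$ has
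\[
\text{cost}\quad\Lambda\,\Gamma^{(s+1)t}\qquad\text{and yes-probability}\quad\Gamma^{-1}G^{\,a_{x,t+1}-a_{x,t}}\ \leq\ \tfrac12 .
\]
For any set $F$ of $s+1$ districts, all their ladder voters below level $t$ say yes with probability $\Gamma^{-(s+1)t}G^{a_{F,t}}$. In particular, their entire ladders say yes with probability $\theta=\Gamma^{-(s+1)(L+1)}$. This number does not depend on $F$ or $p$, and $1/\theta$ is polynomially bounded because $L=O(\log N)$.

Let $Y\subseteq\Omega$ be the random set of districts whose key says yes. It equals a given set of size $s+1$ with probability $\lambda=p^{s+1}(1-p)^{N'-s-1}$. We set
\[
q=|E|\lambda\theta,\qquad\Lambda=\frac{N}{s(s+1)(L+1)|E|\lambda}.
\]
Finally, we choose an inverse-polynomial $p$ small enough that
\begin{equation}\label{eq:p}
N'p\leq\frac1{sN'},\qquad\Lambda\geq N,\qquad N'(N'p)^{s+2}\leq\frac{\eps q}{8}.
\end{equation}
This is possible because the first condition implies $p^{s+1}/2\leq\lambda\leq p^{s+1}$. All costs are polynomially bounded, and the good values of $Y$ alone contribute $q$ to the success probability. This proves (G1).

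\emph{Checking ladders.} For a set $F$ of $s+1$ districts, let $C_F$ be the minimum expected cost of inspecting their ladder voters until one says no or all have said yes. By the usual interchange argument, it is optimal to proceed in increasing order of cost divided by no-probability. The no-probabilities lie in $[1/2,1]$ and the costs grow by a factor of more than $2$ per level, so this order goes level by level. It follows that $C_F$ lies between $\Lambda\sum_{t=0}^LG^{a_{F,t}}$ and $s+1$ times this quantity. Hence $C_F\leq(s+1)(L+1)\Lambda$ for good $F$, and $C_F\geq GL\Lambda/8$ for bad $F$. By the choice of $\Lambda$ and $G$,
\begin{equation}\label{eq:ladder}
|E|\lambda\,C_F\leq N/s\quad\text{for good }F,\qquad\quad|E|\lambda\,C_F\geq N/\eps\quad\text{for bad }F.
\end{equation}

\emph{Property (G2).} Inspect the keys of a minimum vertex cover. If one of them says yes, inspect all keys, and if $Y$ is good, check its ladders. This certifies with probability $q$. By~\eqref{eq:p} and~\eqref{eq:ladder}, the expected cost is at most $2N/s+N'p\cdot N'N+N/s\leq4N/s$.

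\emph{Property (G3).} Call a deterministic strategy \emph{frugal} if, when all keys say no, it stops after inspecting at most $N/2$ vertex keys and nothing else. Any other strategy pays at least $N/2$ whenever $Y=\emptyset$, and so has expected cost at least $N/4$. Consider a randomized strategy of expected cost less than $N/8$. It is frugal with probability more than $1/2$. Success is impossible if $|Y|\leq s$, and we bound the probability of certifying in each of the three remaining cases.

First, suppose that $Y$ is good. Each good set contributes at most $\lambda\theta$. A frugal strategy never sees a yes if $Y$ is disjoint from its set of at most $N/2$ keys, and this holds for at least $\eps|E|$ good sets. So this case contributes at most $(1-\eps/2)q$.

Second, suppose that $Y=F$ is bad. Fix the randomness of the strategy and all votes outside the ladders of $F$. A certificate of success must contain all ladder voters of $F$. Hence the strategy either never certifies, or it inspects all these voters when they all say yes. In the latter case, it certifies with probability at most $\theta$ and has expected cost at least $C_F$. By~\eqref{eq:ladder}, its expected cost is always at least $C_F/\theta\geq N/(\eps q)$ times its probability of certifying. Since the overall expected cost is less than $N/8$, all bad sets together contribute at most $\eps q/8$.

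Third, $|Y|\geq s+2$ has probability at most $(N'p)^{s+2}\leq\eps q/8$.

In total, the strategy certifies with probability at most $(1-\eps/4)q$, which proves (G3).
\end{proof}

The same construction separates partition matroids from laminar matroids in the basis-testing problem of~\cite{HPS26}, when costs are allowed. Omit the dummies and read yes as ``inactive.'' Give each district capacity $1$, each state capacity $N'-s$, and the ground set capacity $m(N'-s)-m'+1$. A state with $j$ unanimous districts loses $\max\{j-s,0\}$ units of rank, and there is no active basis exactly when the total loss is at least $m'$. The loss of a state agrees with the indicator of success unless $|Y|\geq s+2$, and by~\eqref{eq:p} this case adds at most $\eps q/8$ to its expectation. The proofs of (G3) and Lemma~\ref{lem:copies} therefore apply with the expected certified loss in place of the probability of certifying. So for laminar matroids, the optimal cost is NP-hard to approximate within any constant.

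\section{Conclusion}\label{sec:conclusion}

Together with~\cite{HLS24}, our results show how far constant-factor approximation extends for relative-majority elections, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. With one tier, it is possible for any number of candidates. With two tiers, it is possible for every fixed number of candidates but not for an unbounded number. With three tiers, it is impossible already for two candidates.

We have not optimized our constants, and they are much larger than those known for one tier. We do not know whether two-tier elections with two candidates admit an approximation scheme. For three tiers, it would be interesting to know whether a polylogarithmic factor is achievable, and whether the hardness persists for unit costs.

Our districts may have arbitrary weights, but the exchange lemma needs the voters within a district to be interchangeable. A constant factor for weighted voters inside weighted districts remains open. So does the case of proportional representation in districts with an unbounded number of seats.

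\end{document}
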